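# Units, rectangles, and universal quadratic forms in degree four

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct totally real quartic orders, in infinitely many different fields, over which the least rank of a universal quadratic form is exactly 12. In these orders every totally positive element is a sum of totally positive units, so Man's finiteness conjecture for indecomposables in biquadratic fields fails for orders. It also fails for fields, provided the Wall–Sun–Sun primes satisfy a weak sparsity hypothesis. Unconditionally, infinitely many biquadratic fields of discriminant $\Delta$ have $O(\Delta^{1/16})$ indecomposables modulo units and a universal form in $O(\Delta^{1/16})$ variables.

## 1. Introduction

**1.1.** Let $K$ be a totally real number field of discriminant $\Delta_K$, let $\mathcal O\subset K$ be an order, and let $\mathcal O^+$ be its set of totally positive elements. A totally positive definite quadratic form over $\mathcal O$ is *universal* if it represents all of $\mathcal O^+$. An element of $\mathcal O^+$ is *indecomposable* if it is not a sum of two elements of $\mathcal O^+$. We write $m(\mathcal O)$ for the least rank of a universal form or lattice, and $\iota(\mathcal O)$ for the number of indecomposables modulo totally positive units. For the maximal order $\mathcal O_K$ we write $m(K)$ and $\iota(K)$.

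Both invariants tend to be large when the discriminant is large. In degree two there are exceptions: if $n^2-1$ is squarefree, then $K=\mathbf Q(\sqrt{n^2-1})$ has $\iota(K)=1$, and B. M. Kim [Kim] proved $m(K)\le 8$. This raises the following question.

> *Can $m$ or $\iota$ stay bounded in an infinite family of degree greater than two?*

For biquadratic fields, Man conjectured that $\iota$ cannot ([Man, Conjecture 1.7]; see also [KM, §1]):

$$\text{for each } r, \text{ only finitely many real biquadratic fields have } \iota(K)\le r. \tag{M}$$

Here is an example of what we find. Put

$$K=\mathbf Q(\sqrt5,\sqrt{103037}),\qquad \varphi=\frac{1+\sqrt5}{2},\qquad \theta=\frac{1+144\sqrt5+\sqrt{103037}}{2}.$$

Then $\xi=\varphi\theta$ and $\eta=\varphi(\theta-1)$ are totally positive units. Although $\Delta_K>2\cdot10^{11}$, we have $\iota(K)=1$, and the form

$$(x_1^2+x_2^2+x_3^2)+\xi(x_4^2+x_5^2+x_6^2)+\eta(x_7^2+x_8^2+x_9^2)+\xi\eta(x_{10}^2+x_{11}^2+x_{12}^2)\tag{1}$$

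is universal over $\mathcal O_K$. No form in fewer variables is universal.

**1.2.** Most earlier results point toward finiteness. Maass [Maa] proved that the sum of three squares is universal over $\mathbf Q(\sqrt5)$, and Siegel [Sie] showed that no sum of squares is universal over any totally real field other than $\mathbf Q$ and $\mathbf Q(\sqrt5)$. For real quadratic fields, $m(K)\le7$ holds only finitely often [KKP], and $m(K)\le r$ holds only on a set of density zero ([KYZ], following [BK]).

In each fixed degree, Kala and Yatsyna [KY] proved finiteness for rank 3, and for rank 4 if the degree is odd. Recent preprints prove Kitaoka's conjecture on ternary forms [KKOY] and show that $m(K)$ is unbounded in every degree $d\geq 2$ [Yat]. To our knowledge, no infinite family of fields or of orders with bounded $m$ was known in any degree greater than two. Exact values are also scarce. Daans, Kala and Man ask which integers occur as minimal ranks over fields, and list only $3,\dots,8$ as known [DKM, Question 7.5].

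The work closest to ours is that of Man and of Kala and Man. The first gives infinitely many biquadratic fields with $\iota(K)\asymp\Delta_K^{1/8}$ [Man, §5]. The second gives a family of biquadratic fields containing $\sqrt5$, defined by Fibonacci numbers, with $\iota(K)\asymp\log\Delta_K$ and hence $m(K)\ll\log\Delta_K$ [KM, Theorem 1.2]. That family is infinite if a certain exponentially growing sequence has infinitely many squarefree terms, which is not known.

**1.3.** In this paper we answer the question affirmatively for orders. We give a two-parameter family of quartic orders with $\iota=1$ and $m=12$, lying in infinitely many fields, among them infinitely many biquadratic fields (Theorem 1).

For maximal orders our answer is conditional. We prove that infinitely many of the biquadratic orders are maximal, so that (M) is false, under a hypothesis (W) on Wall–Sun–Sun primes (Theorem 2). The hypothesis holds if there are only finitely many such primes. No such prime is known, but we cannot prove (W).

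Two further results on maximal orders are unconditional. We lower Man's exponent $1/8$ to $1/16$ (Theorem 3), and we replace the logarithmic bound on $m(K)$ in the Kala–Man family by a constant (Theorem 4).

The usual approach to such problems is to decompose the totally positive chamber into rational cones permuted by the units [Shi], and then to list the lattice points in each cone. We use cones defined over a real quadratic subfield $F\subset K$ instead. Such a cone has only two generators. After we divide by $F\otimes\mathbf R$ and take logarithms, the chamber becomes a plane and the cone becomes a rectangle, with the generators at opposite corners.

Now a triangle is covered by the three rectangles that have its sides as diagonals (§3). It follows that three cones suffice, modulo units, to cover the chamber (§4). All three are unimodular over $\mathcal O_F$ when their generators come from an equation $\theta-(\theta-1)=1$ in units (§5). Thus representation problems over the quartic order reduce to problems over $F$, which can be held fixed while $K$ varies. In §6 we prepare the lower bound on the rank, in §7 we treat maximality, and in §8 we prove the theorems.

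## 2. Notation and statement of the results

**2.1.** We write $x\succ0$ if $x$ is totally positive, and $x\succeq0$ if $x\succ0$ or $x=0$. By induction on the trace, every element of $\mathcal O^+$ is a sum of indecomposables. A totally positive unit is indecomposable, since a sum of two elements of $\mathcal O^+$ has norm greater than 1. Hence $\iota(\mathcal O)=1$ if and only if every element of $\mathcal O^+$ is a sum of totally positive units.

A *lattice* of rank $r$ is a finitely generated $\mathcal O$-module $L$ spanning an $r$-dimensional totally positive definite quadratic space over $K$, with $Q(L)\subset\mathcal O$. For $e,e'\in L$ put

$$[e,e']=Q(e+e')-Q(e)-Q(e')\in\mathcal O.$$

The lattice is *classical* if all these numbers lie in $2\mathcal O$; diagonal forms are classical. Let $m_{\rm cl}(\mathcal O)\ge m(\mathcal O)$ be the least rank of a classical universal lattice.

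**2.2.** Let $U_k$ and $V_k$ be the Fibonacci and Lucas numbers. For a positive integer $d$, let $z(d)$ be the least $k\ge1$ with $d\mid U_k$. It is classical that $d\mid U_k$ if and only if $z(d)\mid k$, and that $z(p^2)$ equals $z(p)$ or $p\,z(p)$ for every prime $p$. In the first case $p$ is called a *Wall–Sun–Sun prime* [SS]. Our hypothesis is

$$\sum_{p\ \text{Wall–Sun–Sun}}\frac1{z(p)}<\infty. \tag{W}$$

The usual heuristic, in which $p$ is a Wall–Sun–Sun prime with probability $1/p$, predicts (W) by Lemma 8 below. We use (W) only in Proposition 4 and the second assertion of Theorem 2.

**2.3.** For integers $a,b\ge2$, let $\theta$ be a root of

$$T^2-(1+\varphi^{2a}-\varphi^{-2b})\,T+\varphi^{2a}.$$

Put $\mathcal O_{a,b}=\mathbf Z[\varphi,\theta]$, and let $K_{a,b}$ be its field of fractions. Let $\xi=\varphi\theta$ and $\eta=\varphi(\theta-1)$.

**Theorem 1.** *The field $K_{a,b}$ is totally real of degree four, and is biquadratic if $a=b$. Moreover:*

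1. *$\iota(\mathcal O_{a,b})=1$.*
2. *The elements $\xi,\eta$ are totally positive units, and the form (1) is universal over $\mathcal O_{a,b}$.*
3. *If $a+b\ge11$, then $m(\mathcal O_{a,b})=m_{\rm cl}(\mathcal O_{a,b})=12$.*
4. *The number of pairs $(a,b)$ for which $K_{a,b}$ is isomorphic to a given field is absolutely bounded. Consequently, for large $X$, there are $\gg(\log X)^2$ quartic fields containing an order of discriminant at most $X$ with $\iota=1$ and $m=12$.*

**Theorem 2.** *For $n\geq1$ let $D_n=(V_{12n}-3)(V_{12n}+1)$. If $D_n$ is squarefree, then $K=\mathbf Q(\sqrt5,\sqrt{D_n})$ has $\iota(K)=1$ and $m(K)=m_{\rm cl}(K)=12$.*

*If (W) holds, then $D_n$ is squarefree for a set of $n$ of positive lower density, and (M) is false.*

The example of §1.1 is the case $n=1$, where $D_1=103037=11\cdot17\cdot19\cdot29$.

**Theorem 3.** *There are infinitely many real biquadratic fields $K$ with $\iota(K)\ll\Delta_K^{1/16}$ and $m_{\rm cl}(K)\ll\Delta_K^{1/16}$.*

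**Theorem 4.** *There is an absolute constant $C$ such that*

$$m_{\rm cl}\Bigl(\mathbf Q\bigl(\sqrt5,\sqrt{U_k^2-1}\bigr)\Bigr)\le C$$

*whenever $k\ge3$ is odd and $U_k^2-1$ is squarefree.*

The fields of Kala and Man are those with $k\equiv3\pmod{12}$.

## 3. Rectangles

For $P,P'\in\mathbf R^2$, let $B(P,P')$ be the closed rectangle, possibly degenerate, with sides parallel to the axes and with opposite corners $P$ and $P'$.

**Lemma 1.** *A nondegenerate triangle with vertices $P,P',P''$ is contained in*

$$B(P,P')\cup B(P,P'')\cup B(P',P'').$$

*Proof.* The union is closed, so it suffices to consider a point of the triangle that shares no coordinate with any vertex. Translate this point to the origin. Each vertex then lies in an open quadrant.

Suppose no two vertices lie in opposite quadrants. Then they occupy one quadrant or two adjacent quadrants, and so lie in an open half-plane bounded by an axis. This is impossible, since the origin is in their convex hull. Thus two vertices lie in opposite quadrants, and their rectangle contains the origin. ∎

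**Lemma 2.** *If $P,P'$ are linearly independent, then the translates of $B(0,P)$, $B(0,P')$ and $B(P,P')$ by $\mathbf ZP+\mathbf ZP'$ cover the plane.*

*Proof.* The plane is covered by the translates of the triangles $(0,P,P')$ and $(P+P',P,P')$. Each side of the second is a lattice translate of a side of the first. Now apply Lemma 1. ∎

## 4. Cones over a quadratic subfield

**4.1.** From now on $F$ is a real quadratic field, with ring of integers $R$, embeddings $\sigma_1,\sigma_2$, and norm $\mathrm N\colon F\to\mathbf Q$. The *signature* of $c\in F^\times$ is the pair of signs of $\sigma_1(c),\sigma_2(c)$. We need the familiar cone decomposition of a quadrant.

**Lemma 3.** *Let $\varepsilon\ne1$ be a totally positive unit of $R$, let $0\neq s\in R$, and put*

$$\Pi(s,\varepsilon)=R\cap\{xs+x's\varepsilon\mid 0\le x,x'<1\}.$$

*This set has $[R:\mathbf Zs+\mathbf Zs\varepsilon]$ elements, and its nonzero elements have the signature of $s$. Every $c\in R$ that is zero or has the signature of $s$ can be written*

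$$c=\varepsilon^j(c_0+ks+k's\varepsilon),\qquad j\in\mathbf Z,\quad k,k'\in\mathbf Z_{\ge0},\quad c_0\in\Pi(s,\varepsilon).$$

*Proof.* The first assertions are clear. The slopes of the points $s\varepsilon^j\in\mathbf R^2$ form a geometric progression with positive ratio different from 1. Hence the cones spanned by consecutive points cover the open quadrant containing $s$. Choose a cone containing $c$, and take the integer parts of the two coordinates of $c$. ∎

**4.2.** Let $K$ be a totally real quadratic extension of $F$, with conjugation $x\mapsto\bar x$. Choose an embedding $\tau_i$ of $K$ extending $\sigma_i$, and write $x_i=\tau_i(x)$ and $\bar x_i=\tau_i(\bar x)$. Let $K^\sharp$ be the group of those $x\in K^\times$ with $x\bar x\succ0$. We have a homomorphism

$$\lambda\colon K^\sharp\to\mathbf R^2,\qquad \lambda(x)=\Bigl(\log\frac{x_1}{\bar x_1},\ \log\frac{x_2}{\bar x_2}\Bigr),$$

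with kernel $F^\times$.

**Lemma 4.** *Let $\omega,\omega'\in K^\sharp$ be an $F$-basis of $K$. Let $\alpha=c\omega+c'\omega'$ be totally positive, with $c,c'\in F$. If $\lambda(\alpha)\in B(\lambda(\omega),\lambda(\omega'))$, then $c\omega\succeq0$ and $c'\omega'\succeq0$.*

*Proof.* Fix $i$. Choose signs $e,e'$ so that the vectors $e(\omega_i,\bar\omega_i)$ and $e'(\omega_i',\bar\omega'_i)$ lie in the positive quadrant. They are independent, because $\omega\bar\omega'-\bar\omega\omega'\ne0$.

By hypothesis the slope of $(\alpha_i,\bar\alpha_i)$ lies between their slopes, so this vector is a nonnegative combination of them. Thus $e\sigma_i(c)\ge0$ and $e'\sigma_i(c')\ge0$. Hence $c\omega$ and $c'\omega'$ are nonnegative at both embeddings above $\sigma_i$. ∎

**Definition 1.** Let $\mathcal O\subset K$ be an order containing $R$, and let $f$ be a positive integer. A *covering pair of level $f$* for $\mathcal O$ is a pair $\xi,\eta\in\mathcal O^\times\cap K^\sharp$ such that

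1. $\lambda(\xi)$ and $\lambda(\eta)$ are linearly independent, and
2. each of $R+R\xi$, $R+R\eta$ and $R\xi+R\eta$ contains $f\mathcal O$.

Given a covering pair, let $G\cong\mathbf Z^2$ be the group generated by $\xi$ and $\eta$. An *edge* is a $G$-multiple of one of the sets $\{1,\xi\}$, $\{1,\eta\}$, $\{\xi,\eta\}$. Every edge $\{\omega,\omega'\}$ satisfies $f\mathcal O\subset R\omega+R\omega'$. Its two members lie in different classes of $G/G^2$, where $G^2$ is the subgroup of squares.

**Proposition 1.** *Suppose $\mathcal O$ has a covering pair of level $f$. Then for each $\alpha\in\mathcal O^+$ there are an edge $\{\omega,\omega'\}$ and elements $c,c'\in R$ with*

$$f\alpha=c\omega+c'\omega',\qquad c\omega\succeq0,\quad c'\omega'\succeq0.$$

*Proof.* By Lemma 2 there is an edge with $\lambda(\alpha)\in B(\lambda(\omega),\lambda(\omega'))$. We have $f\alpha\in R\omega+R\omega'$, and Lemma 4 applies to $f\alpha$. ∎

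**4.3.** If $f>1$, we do not obtain a bound on the number of indecomposables. We can still bound the rank, because a single binary form can represent many of them.

**Proposition 2.** *If $\mathcal O$ has a covering pair of level $f$, then $m_{\rm cl}(\mathcal O)$ is bounded in terms of $F$ and $f$ alone.*

*Proof.* Fix a totally positive unit $\varepsilon\ne1$ of $R$ with $\varepsilon\equiv1\pmod f$. Fix also one element of $R$ of each signature. Let $C_0$ be the largest size of $\Pi(fs,\varepsilon^2)$ as $s$ runs over these four elements.

Write $\alpha\in\mathcal O^+$ as in Proposition 1. Multiplying $\alpha$ by the square of a unit does not affect its representability. So we may assume that the edge is one of 12 fixed representatives modulo $G^2$. Let $s,s'$ be the chosen elements with $s\omega\succ0$ and $s'\omega'\succ0$. Lemma 3 gives

$$c=\varepsilon^{2i}\bigl(c_0+fs(k_1+k_2\varepsilon^2)\bigr),\qquad c'=\varepsilon^{2j}\bigl(c_0'+fs'(k_3+k_4\varepsilon^2)\bigr),$$

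with $c_0\in\Pi(fs,\varepsilon^2)$, $c_0'\in\Pi(fs',\varepsilon^2)$ and integers $k_1,\dots,k_4\ge0$. Put

$$\alpha_0=\frac{c_0\varepsilon^{2i}\omega+c_0'\varepsilon^{2j}\omega'}f,\qquad \delta=\frac{c_0\omega+c_0'\omega'}f.$$

By the four-square theorem, $\alpha-\alpha_0$ is represented by the diagonal form with eight coefficients $s\omega$ and eight coefficients $s'\omega'$. In particular $\alpha_0\in\mathcal O$. Since $\varepsilon\equiv1\pmod f$, we also have $\delta\in\mathcal O$.

If $c_0c_0'\ne0$, consider

$$\frac{c_0\omega X^2+c_0'\omega'(X+fY)^2}{f}=\delta X^2+2c_0'\omega'XY+fc_0'\omega'Y^2.$$

This form is classical and totally positive definite. It takes the value $\alpha_0$ at $X=\varepsilon^i$, $Y=(\varepsilon^j-\varepsilon^i)/f\in R$. If exactly one of $c_0,c_0'$ vanishes, then $\delta\succ0$ and $\delta X^2$ represents $\alpha_0$. If both vanish, then $\alpha_0=0$.

Thus $\alpha$ is represented by a classical form of rank at most 18 that depends only on the edge, $c_0$ and $c_0'$. At most $12C_0^2$ forms occur, and their orthogonal sum is universal. ∎

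## 5. Exceptional units

**5.1.** We now construct covering pairs of level 1. Let $u,v$ be totally positive units of $R$ satisfying

$$\sqrt{\sigma_1(u)}>1+\sqrt{\sigma_1(v)},\qquad \sqrt{\sigma_2(v)}>1+\sqrt{\sigma_2(u)}.\tag{2}$$

Put

$$g(T)=T^2-(1+u-v)T+u,\qquad D=(1+u-v)^2-4u,$$

so that $g(0)=u$ and $g(1)=v$. Discriminants of a similar shape, built from prime powers in place of units, occur in Yamamoto's construction of real quadratic fields with large regulator [Yam].

**Proposition 3.** *Let $\theta$ be a root of $g$. Then $K=F(\theta)$ is totally real of degree four, and $(\theta,\theta-1)$ is a covering pair of level 1 for $R[\theta]$. Both $\theta$ and $\theta-1$ are positive at the embeddings above $\sigma_1$ and negative at those above $\sigma_2$.*

*Proof.* We have

$$g(1+T)=T^2-(u-v-1)T+v,\qquad g(-T)=T^2-(v-u-1)T+u.$$

By (2), the first polynomial has real roots $x>x'>0$ at $\sigma_1$, and the second has real roots $y>y'>0$ at $\sigma_2$. Put

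$$P=\Bigl(\log\frac{1+x}{1+x'},\ \log\frac y{y'}\Bigr),\qquad P'=\Bigl(\log\frac x{x'},\ \log\frac{1+y}{1+y'}\Bigr).$$

Their coordinates satisfy

$$0<P_1<P_1',\qquad 0<P_2'<P_2.\tag{3}$$

Let $\bar\theta$ be the other root of $g$. Since $\theta\bar\theta=u$ and $(\theta-1)(\bar\theta-1)=v$, all four factors are units of $R[\theta]$. If $\theta$ were in $F$, then $\theta/\bar\theta$ and $(\theta-1)/(\bar\theta-1)$ would be elements of $F$ of norm $\pm1$. This would give $P_1=P_2$ and $P_1'=P_2'$, contradicting (3). Hence $K$ is totally real of degree four, and the signs are as stated.

Choose $\tau_1,\tau_2$ with $\tau_1(\theta)=1+x$ and $\tau_2(\theta)=-y$. Then $\lambda(\theta)=P$ and $\lambda(\theta-1)=P'$, and these are independent by (3). Finally, any two of $1,\theta,\theta-1$ form an $R$-basis of $R[\theta]$. ∎

**5.2.** The order $R[\theta]$ has discriminant $\Delta_F^2\,\mathrm N(D)$. When $uv=1$ this gives a simple test for maximality.

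**Lemma 5.** *Suppose $uv=1$, and put $t=u+v\in\mathbf Z$. Then $D=(t-3)(t+1)$, and $K=F(\sqrt D)$ is biquadratic. If $\Delta_FD$ is squarefree, then $R[\theta]=\mathcal O_K$ and $\Delta_K=(\Delta_FD)^2$.*

*Proof.* Expanding gives $D=t^2-2t-3=(t-1)^2-4$. If $\Delta_FD$ is squarefree, then $\Delta_F$ and $D$ are coprime squarefree integers congruent to 1 modulo 4. The quadratic subfields of $K$ therefore have discriminants $\Delta_F$, $D$ and $\Delta_FD$. Their product is $\Delta_K$, and it equals the discriminant of $R[\theta]$. ∎

## 6. Inner products

**6.1.** In this section $F=\mathbf Q(\sqrt5)$, $R=\mathbf Z[\varphi]$ and $\sigma_1(\varphi)>0$. For $a,b\ge2$ the units $u=\varphi^{2a}$ and $v=\varphi^{-2b}$ satisfy (2), and $R[\theta]=\mathcal O_{a,b}$. By Proposition 3, the units $\xi=\varphi\theta$ and $\eta=\varphi(\theta-1)$ are totally positive and form a covering pair of level 1. Let $G$ be the group they generate, and put $M=\{1,\xi,\eta,\xi\eta\}$.

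As in [BK] and [KKP], we bound ranks from below by showing that certain vectors must be orthogonal. We use the set

$$S=\{1,\ 2,\ 2+\varphi,\ 3+\varphi,\ 4-\varphi\}\subset R^+,$$

whose elements have norms $1,4,5,11,11$.

**Lemma 6.** *Let $A$ be a totally positive semidefinite symmetric matrix over $F$ whose diagonal entries are the five elements of $S$. If $2A$ has entries in $R$, then $A$ has rank at least 3.*

*Proof.* Let $\beta/2$ be the off-diagonal entry joining the diagonal entries 1 and 2, and put $d=8-\beta^2$. Since 2 is not a square in $F$, we have $d\succ0$. Hence $A$ has rank at least 2, and up to sign

$$\beta\in\{0,\ 1,\ 2,\ \sqrt5,\ \varphi^{\pm1},\ \varphi^{\pm2}\}.$$

If the rank is 2, then every element of $S$ has the form $x^2+dy^2$ with $x,y\in F$.

The table lists each possible $d$, together with a prime element $\pi\in S$ modulo which $-d$ is a nonsquare.

| $d$ | $\pi$ | residue field |
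|---|---|---|
| $8,\ 7,\ 3,\ 3\varphi^{\pm2}$ | $2+\varphi$ | $\mathbf F_5$ |
| $4,\ 6+\varphi$ | $3+\varphi$ | $\mathbf F_{11}$ |
| $7-\varphi$ | $4-\varphi$ | $\mathbf F_{11}$ |

Every nonzero value of $x^2+dy^2$ has even valuation at such a $\pi$. So $\pi$ is not a value, a contradiction. ∎

**6.2.** The next lemma restricts the inner products allowed by the Cauchy–Schwarz inequality.

**Lemma 7.** *Assume $a+b\ge11$. Let $c,c'\in S$ and $\mu,\mu'\in M$, and let $\beta\in\mathcal O_{a,b}$ satisfy $4cc'\mu\mu'-\beta^2\succeq0$. If $\mu=\mu'$, then $\beta\in R\mu$. If $\mu\ne\mu'$, then $\beta=0$.*

*Proof.* Put $w=\varphi^a$ and $w'=\varphi^{-b}$. Then $D$ is the product of the four numbers $1\pm w\pm w'$. At $\sigma_1$ each of them has absolute value at least

$$\varphi^a(1-\varphi^{-2}-\varphi^{-4})=2\varphi^{a-3},$$

and similarly at $\sigma_2$ each has absolute value at least $2\varphi^{b-3}$. Hence

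$$|\mathrm N(1\pm w\pm w')|\ge4\varphi^5>44.\tag{4}$$

For $x=p+q\theta$ with $p,q\in R$ and $q\ne0$, it follows that

$$|x_1-\bar x_1|\,|x_2-\bar x_2|=|\mathrm N(q)|\sqrt{\mathrm N(D)}>44^2.\tag{5}$$

Suppose $\mu=\mu'$, and let $x=\beta/\mu$. Then $|x_i-\bar x_i|\le4\sqrt{\sigma_i(cc')}$. The product of these two bounds is at most $16\cdot11$, so $x\in R$ by (5).

Suppose now that $\mu\ne\mu'$ and $\beta\ne0$, and let $\gamma=\beta^2/(\mu\mu')$. Both $\gamma_i$ and $\bar\gamma_i$ lie in $[0,4\sigma_i(cc')]$, and $16\,\mathrm N(cc')\le44^2$. Therefore $\gamma\in R$ by (5), and $\mathrm N(\gamma)\le44^2$.

Modulo $G^2$, the element $\mu\mu'$ is one of $\xi$, $\eta$, $\xi/\eta$. After multiplying $\beta$ by an element of $G$ and $\gamma$ by a unit of $R$, we obtain

$$x^2=\gamma'\rho,\qquad \rho\in\Bigl\{\theta,\ \theta-1,\ \frac\theta{\theta-1}\Bigr\},$$

with $0\ne x\in\mathcal O_{a,b}$, $\gamma'\in R$ and $|\mathrm N(\gamma')|\le44^2$.

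In each case $\mathcal O_{a,b}=R+R\rho$ and $\rho\bar\rho=r^2$, where $r=w$, $w'$, $w/w'$ respectively. Write $x=p+q\rho$ with $p,q\in R$. Here $q\ne0$, since $\rho\notin F$. Comparing coefficients in $x^2=\gamma'\rho$ gives $p=\pm qr$, and then

$$\gamma'=q^2(\rho+\bar\rho\pm2r).$$

In the three cases the last factor equals

$$(1\pm w)^2-w'^2,\qquad w^2-(1\mp w')^2,\qquad \frac{(w\pm w')^2-1}{v}.$$

Each of these is a unit times a product of two of the numbers in (4). Thus $|\mathrm N(\gamma')|>44^2$, a contradiction. ∎

## 7. Squarefree values

**7.1.** The following is a standard estimate of Romanoff's type [Rom].

**Lemma 8.** *The sum $\sum_p 1/(p\,z(p))$ converges.*

*Proof.* For an integer $y\geq1$, the primes with $z(p)\le y$ divide $U_1\cdots U_y<2^{y^2}$, so there are at most $y^2$ of them. Hence at most $X^{2/3}$ primes $p\le X$ have $z(p)<p^{1/3}$, and $\sum1/p$ converges over all primes with this property. The other primes contribute at most $\sum p^{-4/3}$. ∎

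**7.2.** We now sieve the numbers $D_n$ of Theorem 2.

**Proposition 4.** *If (W) holds, then $D_n$ is squarefree for a set of $n$ of positive lower density.*

*Proof.* We use the identities

$$V_{12n}-3=V_{6n-1}V_{6n+1},\qquad U_{18n}=U_{6n}(V_{12n}+1),\qquad U_{2k}=U_kV_k.$$

Since $V_{12n}$ is even, the two factors defining $D_n$ are odd. They differ by 4, so they are coprime. The numbers $V_{6n-1}$ and $V_{6n+1}$ are also coprime. Hence if $p^2\mid D_n$, then $p$ is odd and $p^2\mid U_{18h}$ for some $h\in\{n,6n-1,6n+1\}$.

For odd primes $p$ put

$$y_p=\frac{z(p^2)}{\gcd(z(p^2),18)}.$$

We have shown that $p^2\mid D_n$ forces $y_p$ to divide one of $n$, $6n-1$, $6n+1$. Also $y_p>1$, because $U_{18}=2^3\cdot17\cdot19$. By (W) and Lemma 8 the sum $\sum1/y_p$ converges. In particular, the number of $p$ with $y_p\le X$ is $o(X)$.

Choose $Y\ge3$ such that $\sum_{y_p>Y}1/y_p<1/6$, and let $H$ be the product of the primes up to $Y$. There is a residue class modulo $H$ on which $n(6n-1)(6n+1)$ is prime to $H$. Indeed, we may take $n\equiv1\pmod6$, and at most three classes are excluded modulo each larger prime.

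Let $n\le X$ lie in this class, and suppose $p^2\mid D_n$. Then $y_p$ is prime to $H$, so $Y<y_p\le7X$. By the Chinese remainder theorem, a given $p$ accounts for at most $3\bigl(X/(Hy_p)+1\bigr)$ such $n$. Summing over $p$, we find that at most $X/(2H)+o(X)$ members of the class up to $X$ have $D_n$ not squarefree. The class has $X/H+O(1)$ members up to $X$, and the proposition follows. ∎

## 8. Proofs of the theorems

**8.1.** *Proof of Theorem 1.* The assertions about $K_{a,b}$ follow from Proposition 3 and Lemma 5. We use the notation of §6.1, where we saw that $\xi,\eta$ are totally positive units.

Let $\alpha\in\mathcal O_{a,b}^+$. All elements of $G$ are totally positive, so Proposition 1 gives

$$\alpha=c\omega+c'\omega',\qquad c,c'\in R^+\cup\{0\},\tag{6}$$

for some edge $\{\omega,\omega'\}$. Since $1,\varphi^2$ is a basis of $R$, we have $\Pi(1,\varphi^2)=\{0\}$. By Lemma 3, $c$ and $c'$ are sums of powers of $\varphi^2$. Thus $\alpha$ is a sum of totally positive units, which proves part 1.

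In (6), write $\omega=\mu\gamma^2$ and $\omega'=\mu'\gamma'^2$ with $\gamma,\gamma'\in G$ and with distinct $\mu,\mu'\in M$. By Maass's theorem [Maa], every element of $R^+$ is a sum of three squares in $R$. Hence $c\gamma^2$ and $c'\gamma'^2$ are sums of three squares in $\mathcal O_{a,b}$. So two of the four blocks of the form (1) together represent $\alpha$, which proves part 2.

For part 3, let $L$ be any universal lattice. For $\mu\in M$ and $c\in S$, choose $e_{\mu,c}\in L$ with $Q(e_{\mu,c})=c\mu$. By the Cauchy–Schwarz inequality, Lemma 7 applies to $\beta=[e_{\mu,c},e_{\mu',c'}]$. Therefore the four subspaces

$$W_\mu=\sum_{c\in S}Ke_{\mu,c}$$

are mutually orthogonal. For fixed $\mu$, Lemma 7 also shows that the matrix with entries $[e_{\mu,c},e_{\mu,c'}]/(2\mu)$ satisfies the hypotheses of Lemma 6. Hence $\dim W_\mu\ge3$, and $L$ has rank at least 12. Together with part 2, this proves part 3.

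For part 4 we use Evertse's theorem [Eve]: the number of solutions of $x+y=1$ in units of a number field is bounded in terms of the degree. So in a given quartic field there are boundedly many possibilities for $\theta$, and at most two for $\sqrt5$. These elements determine $a$ and $b$, since $\theta\bar\theta=\varphi^{2a}$ and $(\theta-1)(\bar\theta-1)=\varphi^{-2b}$.

Finally, $\mathcal O_{a,b}$ has discriminant $25\,\mathrm N(D)\ll\varphi^{4(a+b)}$. This is at most $X$ for $\gg(\log X)^2$ pairs with $a+b\ge11$. ∎

**8.2.** *Proof of Theorem 2.* Take $a=b=6n$. In Lemma 5 we then have $t=V_{12n}$ and $D=D_n$. Since $V_{12n}=5U_{6n}^2+2$, the number $D_n$ is prime to 5. If it is squarefree, Lemma 5 shows that $\mathcal O_{6n,6n}$ is the maximal order of $\mathbf Q(\sqrt5,\sqrt{D_n})$, and Theorem 1 gives the first assertion.

The discriminants $25D_n^2$ of these fields are distinct. Hence the second assertion follows from Proposition 4. ∎

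**8.3.** *Proof of Theorem 3.* We use Hooley's theorem in its standard form for reducible polynomials ([Hoo]; see also [Hel]). Suppose $h\in\mathbf Z[T]$ has no repeated factor and no irreducible factor of degree greater than 3, and that no square of a prime divides all its values. Then $h(n)$ is squarefree for a positive proportion of the positive integers $n$. This applies to

$$h(T)=(T^2-4)(T^3-3T-3)(T^3-3T+1),$$

since the two cubics are distinct and irreducible and $h(1)=-15$.

Let $n\ge5$ with $h(n)$ squarefree, and let $F=\mathbf Q(\sqrt{n^2-4})$. Then $\Delta_F=n^2-4$ and $R=\mathbf Z[\varepsilon]$, where $\varepsilon+\varepsilon^{-1}=n$ and $\sigma_1(\varepsilon)>1$. The units $u=\varepsilon^3$ and $v=\varepsilon^{-3}$ satisfy (2), and $u+v=n^3-3n$. By Lemma 5, $R[\theta]$ is the maximal order of a biquadratic field $K$ with

$$\Delta_K=h(n)^2\asymp n^{16}.$$

Let $G$ be generated by $\theta$ and $\theta-1$, and let $\mu$ run over four representatives of $G/G^2$. The elements $\pm1,\pm(\varepsilon-1)$ have all four signatures, so one of them, say $s_\mu$, satisfies $s_\mu\mu\succ0$. The set $\Pi(s_\mu,\varepsilon)$ has $|\mathrm N(s_\mu)|\le n-2$ elements.

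For $e\in\{0,1\}$, let $Q_{\mu,e}$ be the diagonal form with the following coefficients:

- $\varepsilon^e\mu c_0$, once for each nonzero $c_0\in\Pi(s_\mu,\varepsilon)$;
- $\varepsilon^e\mu s_\mu$ and $\varepsilon^{e+1}\mu s_\mu$, four times each.

This form has rank at most $n+5$. By Lemma 3 and the four-square theorem, every $c\omega\succeq0$ with $c\in R$ and $\omega\in\mu G^2$ is represented by $Q_{\mu,0}$ or $Q_{\mu,1}$.

The two members of an edge belong to different classes $\mu$. So by Propositions 1 and 3, the orthogonal sum of the eight forms $Q_{\mu,e}$ is universal. The same decomposition writes every element of $\mathcal O_K^+$ as a sum of coefficients of this form, each multiplied by a totally positive unit. Therefore both $m_{\rm cl}(K)$ and $\iota(K)$ are at most $8(n+5)\ll\Delta_K^{1/16}$. ∎

**8.4.** *Proof of Theorem 4.* Let $F=\mathbf Q(\sqrt5)$ and $d=U_k^2-1$. Since $k$ is odd, $5d=V_k^2-1$. Thus neither $d$ nor $5d$ is a square, and $K=F(\sqrt d)$ has degree four. The elements

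$$\xi=U_k+\sqrt d,\qquad \eta=V_k+\sqrt5\sqrt d$$

are totally positive units. Choose the embeddings with $\tau_1(\sqrt d)>0$ and $\tau_2(\sqrt d)>0$. Then $\lambda(\xi)=(x,x)$ and $\lambda(\eta)=(y,-y)$ with $xy\ne0$, so these vectors are independent.

In the basis $1,\sqrt d$, the pairs $(1,\xi)$, $(1,\eta)$ and $(\xi,\eta)$ have determinants

$$1,\qquad \sqrt5,\qquad \sqrt5\,U_k-V_k=2\varphi^{-k}.$$

Hence each pair spans an $R$-module containing $10R[\sqrt d]$.

The order $R[\sqrt d]$ has discriminant $400d^2$, and $d^2\mid\Delta_K$ because $d$ is squarefree. So the index of $R[\sqrt d]$ in $\mathcal O_K$ divides 20. It follows that $(\xi,\eta)$ is a covering pair of level 200 for $\mathcal O_K$, and Proposition 2 completes the proof. ∎
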